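# Repeated games, sequential equilibrium, and networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider discounted repeated games in which each player observes only his neighbors in a network and can communicate only through his actions. We prove that, under the usual full-dimension condition, the folk theorem holds in sequential equilibrium on every 2-connected network, directed or undirected. In fact, as the discount factor tends to 1, the sets of sequential and Nash equilibrium payoffs converge to the same limit: the feasible payoffs that give every player at least his long-run minmax value. For undirected networks, 2-connectivity is also necessary. These results improve on those of Renault and Tomala [1998], who obtained Nash equilibria without discounting, and Benso [2025], who obtained perfect Bayesian equilibria using costless messages.

## 1 Introduction

The folk theorem of Fudenberg and Maskin [1986] says that patient players can sustain essentially any feasible and individually rational payoff with credible threats. It assumes that everyone sees what everyone does. In many applications a player sees only a few others, and a network describes who observes whom (see Nava [2016] for a survey). A deviation may then have to be punished by players who did not witness it, and they can learn of it only from players who may lie.

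Renault and Tomala [1998] studied this problem for Nash equilibria of the undiscounted game. They showed that the folk theorem holds for all payoff functions exactly when the network is *2-connected*, that is, when deleting any one player leaves it strongly connected. Their players pass on accusations by encoding them in actions. Nash equilibrium does not ask whether a player would want to do this. With discounting, the actions that carry an accusation are costly, the punishment may hurt the accuser, and those who are waiting for the accusation cannot tell that it was withheld.

The general folk theorems on networks that do impose sequential rationality give the players costless messages. Ben-Porath and Kahneman [1996] use public announcements, and Laclau [2013] uses private messages between all pairs of players. The strongest result that we know of is due to Benso [2025], who builds on a protocol of Laclau, Renou, and Venel [2020]. He obtains perfect Bayesian equilibria on undirected 2-connected networks, assuming that each player can send messages, containing real-valued authentication keys, to any subset of his neighbors. (See also Tomala [2011], Laclau [2012], and Wolitzky [2015].)

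Without messages, Nava and Piccione [2014] obtain efficiency in a class of two-action games, and Laohakunakorn proves a Nash-threat theorem for local games without discounting. The folk theorems for private monitoring of Hörner and Olszewski [2006], Sugaya [2022], and Deb, Sugaya, and Wolitzky [2020] need no messages either. However, they concern almost-perfect monitoring, full-support monitoring, and random matching, respectively, and do not cover a player who never learns anything directly about some of the others.

This leaves a basic question which, to our knowledge, has been open since the work of Renault and Tomala. Does the discounted folk theorem hold in sequential equilibrium on every 2-connected network, with no messages at all? We show that it does. We need no public randomization, the network may be directed, and the players may receive arbitrary extra signals, such as their own payoffs. We also determine the limit set of equilibrium payoffs. It can be larger than under perfect monitoring, because punishers can correlate their actions out of their victim's sight.

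Our construction has a parallel in an idea of Geffner and Halpern [2023], who used it to replace a mediator by cheap talk. To turn a fault-tolerant protocol into a sequential equilibrium, they make each player *paranoid*: whatever he has seen, he reasons as though the other players have been truthful among themselves. He then regards himself as the only possible fault, so the guarantees of the protocol apply at every history. They obtain such beliefs from trembles that make late lies far more likely than early ones.

We use their term for a similar effect, which we enforce differently. Their channels are private. An action, by contrast, is seen by all of a player's observers, so one player may *know* that another has been lied to. We therefore cannot give probability zero to the histories in which the others have misbehaved. Instead, we arrange that a player's choices do not affect his expected payoff at those histories. He can then ignore them and behave as a paranoid player would. This is achieved by an audit that the other players carry out among themselves, routing it around him.

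Several ingredients are borrowed. From Hörner and Olszewski [2006], and the later work of Sugaya [2022] and Deb, Sugaya, and Wolitzky [2020], we take the division of time into blocks, the two-valued state by which one player controls another's payoff, and the checking of a random period. The use of large constant rewards to make a player indifferent after someone else's error also comes from that literature. The principle that a player's reports should not affect his own reward goes back to Compte [1998] and Kandori and Matsushima [1998]. Our rule for identifying a deviator is in the spirit of Renault and Tomala [1998]. Our agreement protocol is a simplified one-fault version of those of Khan, Naqvi, and Vaidya [2019] and Khan, Tseng, and Vaidya [2019].

Section 2 defines the model, and Section 3 states the results and outlines the main proof, which is given in Section 4. Section 5 treats networks that are not 2-connected, and Section 6 adds cheap talk. Two lemmas are proved in the appendices.

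## 2 Repeated games on networks

The stage game has a set $P=\{1,\dots,n\}$ of $n\ge3$ players, finite action sets $A_i$, and utilities $u_i:A\to\mathbb R$, where $A=\prod_i A_i$. Each $A_i$ has at least two elements, two of which we call 0 and 1. Except in Section 5, we rescale so that $|u_i|\le1$. The set $F$ of *feasible* payoffs is the convex hull of $u(A)$.

A *network* is a directed graph $G$ on $P$. If there is an edge from $i$ to $j$, then $j$ *observes* $i$. The network is *undirected* if observation is always mutual. It is *2-connected* if $G-i$ is strongly connected for every player $i$. All paths are directed and simple.

The game is played in periods $0,1,2,\dots$. After each period, a player learns the actions of the players he observes. He may also get an *extra signal*. The profile of extra signals is drawn from a finite set, with a distribution that depends only on the current action profile. We assume nothing else about these signals; in particular, they may be absent.

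A *global history* lists all past actions and signals. A player's *local history* is the part of it that he has seen, including his own actions. We consider only histories that can arise under some strategy profile. A strategy maps local histories to mixed actions, and $i$'s payoff is the expectation of $(1-\delta)\sum_t\delta^tu_i(a^t)$. A *belief system* assigns to each local history a distribution over the global histories compatible with it.

**Definition 1** (Kreps and Wilson [1982]). A belief system $b$ is *consistent* with a profile $\sigma$ if some sequence of completely mixed profiles converges pointwise to $\sigma$ and induces, by Bayes' rule, beliefs that converge pointwise to $b$. The pair $(\sigma,b)$ is a *sequential equilibrium* if, in addition, each $\sigma_i$ is a best response to $\sigma_{-i}$ at every local history of $i$, given $b$.

Let $SE(\delta)$ and $NE(\delta)$ be the sets of sequential and Nash equilibrium payoffs.

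**Definition 2.** Let $w_i(\delta)$ be the infimum, over strategy profiles $\sigma_{-i}$, of $i$'s best-response payoff against $\sigma_{-i}$. The *long-run minmax value* of $i$ is $w_i=\liminf_{\delta\to1}w_i(\delta)$. We set
$$V=\{v\in F: v_i\ge w_i\text{ for all }i\}.$$

The other players can always repeat a one-shot punishment, so $w_i$ is at most the usual minmax value $\underline v_i$, defined with independent mixed actions. It can be smaller because of secret correlation (see Gossner and Tomala [2007]).

**Example 1.** Take four players, all of whom observe each other except for players 1 and 4, and no extra signals. Actions are binary. Let $u_1=-1$ if $a_2=a_3\ne a_1$, and $u_1=0$ otherwise. Then $\underline v_1=-1/4$. But if player 4 tosses a coin in each period and players 2 and 3 copy it in the next, then player 1 is held to $-1/2$ after the first period.

This network also shows why paranoid beliefs are unavailable. Suppose that player 1 sends a bit to player 4 through players 2 and 3, and both repeat it incorrectly. Player 1 sees this. No belief system lets him think that the others have been truthful among themselves.

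## 3 The main result

**Theorem 1.** *Suppose that $G$ is 2-connected and $V$ has nonempty interior. For every $v$ in the interior of $V$, there is a $\delta_0<1$ such that $v\in SE(\delta)$ for all $\delta\in(\delta_0,1)$. Moreover, $SE(\delta)$ and $NE(\delta)$ both converge to $V$ in the Hausdorff metric as $\delta\to1$.*

Since $w_i\le\underline v_i$, we get the folk theorem in its usual form.

**Corollary 1.** *If $G$ is 2-connected, $v$ is in the interior of $F$, and $v_i>\underline v_i$ for all $i$, then $v\in SE(\delta)$ for all $\delta$ sufficiently close to 1.*

For undirected networks, the condition on $G$ cannot be weakened. Call a game *local* if each player's utility depends only on his own action and those of the players he observes.

**Theorem 2.** *Suppose that $G$ is undirected and not 2-connected, and that there are no extra signals. Then there are a stage game and a player $j$ such that $[0,1]^n\subseteq F$ and $\underline v_i=0$ for all $i$, but, for every $\delta$, every sequential equilibrium gives $j$ at least $3/4$. If $G$ is connected, the game can be taken to be local.*

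### 3.1 Outline of the proof

We divide time into blocks. Each player $j$ has an *auditor* $c(j)$, a fixed player who observes him. At the start of a block, the auditor announces a bit $x_j$, the *state* of $j$, which determines whether $j$'s continuation payoff is high or low. By adjusting the probabilities of the next announcement, the auditor can in effect pay or fine $j$ at no cost to himself. He can only fine $j$ in the high state, and only pay him in the low state.

We first construct a protocol that tolerates one faulty player. If everyone other than $j$ follows it, then the players agree on what to play, and $j$ is punished if he departs from it. This keeps $j$'s payoff within the block low when his state is low.

We then make the players paranoid. At the end of the block, each player tells each auditor whether he followed the protocol, and reports a short summary of his actions. The reports for $c(j)$ travel in $G-j$. If anyone other than $j$ confesses, the auditor cancels $j$'s payoff for the block in expectation. Until the audit begins, $j$ expects it to be accurate whatever has happened, because it lies in the future and he cannot interfere with it. His incentives therefore come only from histories in which he is the sole fault, and the protocol handles those.

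## 4 Proof of Theorem 1

### 4.1 Constructing a resilient protocol

Players communicate in *talk periods*, which are scheduled in advance. Each talk period has a *speaker*, who is to play 0 or 1 while everyone else plays 0. The bit *spoken* is 1 if the speaker plays 1, and 0 otherwise. All observers of the speaker hear the same bit. The protocols ignore extra signals and the actions of non-speakers.

To *send* a bit along a path, the first player on the path speaks it, and each later player but the last repeats the bit spoken by his predecessor. Strings are sent one bit at a time. A player who is not on the path cannot affect what is received.

We need two lemmas, which are proved in Appendices A and B. Both assume that $G$ is 2-connected.

**Lemma 1** (agreement). *There is a deterministic protocol, with a fixed number of talk periods, in which each player has an input bit and computes an output bit from his input and local history. For every $j$, if all players other than $j$ follow the protocol, then*

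*(a) all $n$ outputs, including that of $j$, are equal;*

*(b) if all players other than $j$ have the same input, then that input is the output.*

**Lemma 2** (punishment). *For every player $j$, every $\varepsilon>0$, and all sufficiently large $L$, the players other than $j$ have a profile $\rho^j$ in the $L$-period game against which $j$'s expected undiscounted average payoff is at most $w_j+\varepsilon$, whatever he does.*

**Parameters.** Fix $v$ in the interior of $V$, and $\eta>0$ such that $v+[-4\eta,4\eta]^n\subseteq V$. Put $v_j^1=v_j+\eta$ and $v_j^0=v_j-\eta$. Let $K$ be a power of 2 with $\eta K\ge4$. Let $L$ be a power of 2 large enough for the following to hold.

- For each $y\in\{0,1\}^n$, there is a sequence $a^y$ of $L$ action profiles whose average payoff for each player $j$ is at least $v_j+2\eta$ if $y_j=1$, and at most $v_j-2\eta$ if $y_j=0$. (Approximate the feasible point with coordinates $v_j\pm3\eta$.)
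- For each $j$, a profile $\rho^j$ from Lemma 2 holds $j$'s average payoff to at most $v_j-2\eta$.

One more condition on $L$ appears below. Put $M=KL$.

We also need a response to $\rho^j$ that is optimal off the path. Given $\delta$, perturb $\rho^j$ by having each punisher, at each local history, choose uniformly at random with probability $\epsilon$. In the discounted $L$-period game, $j$ has a pure strategy that is optimal against this perturbation at all his local histories. There are finitely many pure strategies, so a single one, $\beta^j$, has this property along a sequence $\epsilon\to0$.

The Bayesian beliefs of $j$ are bounded rational functions of $\epsilon$, so they converge to a limit $b^j$. By continuity, $\beta^j$ is optimal against $\rho^j$ at every local history, given $b^j$. Let $W_j$ be the expectation of $\sum_{t<L}\delta^tu_j(a^t)$ under $(\beta^j,\rho^j)$. Then
$$W_j\le L(v_j-2\eta)+o(1),$$
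where, here and below, $o(1)$ refers to $\delta\to1$ with $K$ and $L$ fixed.

**The strategies.** In each block, the profile $\sigma$ prescribes the following four phases.

**Phase 1 (announcement).** For each $j$ in turn, $c(j)$ draws a bit and speaks it, with probabilities given in Section 4.2. The bit spoken is the state $x_j$. He then sends $x_j$ to every other player $r$, along a path that avoids $j$ unless $r=j$. The players run the agreement protocol on the bits that they now hold, and each calls his output $y_j$. Finally, each player enters the *cooperative mode* $y$, where $y=(y_1,\dots,y_n)$ is his own vector of outputs.

**Phase 2 (play).** There are $K$ *segments* of $L$ periods, each followed by a *trial*. We call the $M$ periods in the segments *main periods*. During a segment, a player in cooperative mode $y$ plays his part of $a^y$. A player $i$ in mode "punish $p$" plays $\rho^p_i$ if $i\ne p$ and $\beta^p$ if $i=p$, treating the segment as a fresh $L$-period game.

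In a trial, the following is done for each player $p$.

- For every $r\ne p$ and $l\notin\{p,r\}$, fix a path from $p$ to $r$ that avoids $l$. The second player on this path observes $p$, and sends a bit along the rest of the path (or keeps it, if he is $r$). The bit is 1 if he is in a cooperative mode $y$ and $p$ departed from $a^y$ in the last segment. Otherwise it is 0.
- The players run the agreement protocol. The input of $r\ne p$ is 1 if all the bits that he obtained about $p$ are 1, and is 0 otherwise. The input of $p$ is 0. A player whose output is 1 *convicts* $p$.

A player in a cooperative mode who convicts someone switches to mode "punish $p$", where $p$ is the least player he convicts. He stays in this mode for the rest of the block.

**Phase 3 (sampling).** For each $j$, the auditor $c(j)$ speaks $\log_2M$ independent uniform bits, which name a main period $\tau_j$. He sends these bits to every other player except $j$, along paths that avoid $j$.

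Before describing the last phase, we need a definition.

**Definition 3.** A player is *faithful* up to a given point of a block if, so far in that block, he has played as prescribed in every talk period of Phases 1–3 and in every segment in which he was in a cooperative mode. When he is drawing a bit, both 0 and 1 count as prescribed.

**Phase 4 (audit).** Each player $m$ forms a *report* $R_m$, encoded as a string of fixed length, that contains

- his actions in all talk periods of Phases 1–3;
- for each $j\ne m$, his action in the main period that was named to him as $\tau_j$ (or that he named, if $m=c(j)$);
- a bit saying whether he was faithful throughout Phases 1–3.

For each $j$, every $m\notin\{j,c(j)\}$ sends $R_m$ to $c(j)$ along a path that avoids $j$. A received string that encodes no report is read as some fixed report.

These rules apply at all local histories, including those after a player's own deviations. The number $S$ of talk periods in a block is $O(K+\log M)$, with a constant that depends only on $n$ and $A$. We can thus take $L$ large enough that
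$$7S<\eta M/2. \tag{1}$$
A block has $T=M+S$ periods. We number them from 0 and put $\Delta=\sum_{t<T}\delta^t$.

**Proposition 1.** *If all players other than $j$ are faithful up to some point of a block, then the following hold up to that point.*

*(a) All $n$ players compute the same vector $y$ and are always in the same mode. Moreover, $y_j=x_j$.*

*(b) No player other than $j$ is convicted. Player $j$ is convicted in the trial after a cooperative segment if and only if he departed from $a^y$ in that segment.*

*(c) If $j$ is also faithful, then $y=x$ and every segment is cooperative.*

*Proof.* By Lemma 1(a), all players get the same output from every run of the agreement protocol. Hence they have the same $y$ and the same modes. Every player other than $j$ holds the true $x_j$ in Phase 1, so $y_j=x_j$ by Lemma 1(b).

Now consider a trial of $p\ne j$. If the mode is cooperative, then $p$ followed $a^y$; if not, all faithful accusers send 0 anyway. So every $r\notin\{p,j\}$ obtains 0 on the path that avoids $j$. The input of $p$ is also 0. By Lemma 1(b), $p$ is not convicted.

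In a trial of $j$, player $j$ is only the first vertex of each path, so he neither originates nor repeats any of the bits. After a cooperative segment, all other players therefore have input 1 if $j$ departed from $a^y$, and input 0 otherwise. This proves (b).

Part (c) follows by applying (a) and (b) with each player in the role of $j$. ∎

### 4.2 Making the players paranoid

Fix $j$. Let $D_j=\sum_{t<T}\delta^tu_j(a^t)$ be his payoff in a block, and let $B_j$ be the part of this sum that comes from Phases 1–3.

At the end of the block, $c(j)$ has a version $\hat R_m$ of the report of each $m\ne j$, where $\hat R_{c(j)}=R_{c(j)}$. He has also seen all of $j$'s actions. We call the $\hat R_m$, together with $j$'s actions in Phases 1–3, the *data*. The auditor computes three quantities.

*The cost of the audit.* For a period $t$ of Phase 4, let $\hat a^t$ be the profile that would be played if every $m\ne j$ followed Phase 4 with report $\hat R_m$, and $j$ played as he actually did. Let $f^t=1$ if $j$ is not the speaker in period $t$ and does not play 0, and let $f^t=0$ otherwise. Put
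$$C_j=\sum_{t\text{ in Phase 4}}\delta^t\bigl(u_j(\hat a^t)+4f^t\bigr).$$

*An estimate of $B_j$.* The data give an action profile $\tilde a^t$ for each talk period $t$ of Phases 1–3. They also give a profile $\tilde a$, made up of $j$'s action in period $\tau_j$ and the actions that the others reported for $j$'s sample. Put
$$\hat B_j=\sum_{t\text{ a talk period of Phases 1–3}}\delta^tu_j(\tilde a^t)+M\delta^{\tau_j}u_j(\tilde a).$$

*A benchmark.* Call the data *clean* if they are the true data of some play of Phases 1–3 in which all players other than $j$ are faithful. Clean data determine the modes, all actions in talk periods and cooperative segments, and whether $j$ was faithful. This follows by induction on time, since the other players follow $a^y$ in cooperative segments, and the actions in punishment segments are never used in Phases 1–3 outside those segments.

For clean data, let $\bar B_j$ be $B_j$ with the payoff of each punishment segment replaced by $\delta^{t_0}W_j$, where $t_0$ is the first period of that segment. By the previous paragraph, $\bar B_j$ is a function of the data.

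Call the data *regular* if they are clean and, in case $x_j=1$, show that $j$ was faithful. The *reward* of $j$ is
$$\pi_j=-C_j+\begin{cases}\Delta v_j^{x_j}-\bar B_j&\text{if the data are regular},\\-\hat B_j-6T&\text{if they are not regular and }x_j=1,\\-\hat B_j+6T&\text{if they are not regular and }x_j=0.\end{cases}$$
It is a function of the auditor's local history in the block.

**Lemma 3.** *For $\delta$ close to 1 and every history of the block, $|\pi_j|\le12T$. Moreover, $\pi_j\le0$ if $x_j=1$, and $\pi_j\ge0$ if $x_j=0$.*

*Proof.* We have $|C_j|\le5S$, and each of $|\hat B_j|$, $|\bar B_j|$, and $|\Delta v_j^{x_j}|$ is at most $T$. This gives the bound on $|\pi_j|$, and the signs when the data are not regular.

Suppose that the data are regular and $x_j=1$. By Proposition 1(c), they describe a play in which every segment follows $a^x$. Thus $\bar B_j\ge M(v_j+2\eta)-S-o(1)$, and
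$$\pi_j\le-\eta M+7S+o(1)<0.$$

Suppose that the data are regular and $x_j=0$. By Proposition 1, $y_j=0$, only $j$ is punished, and $j$ departs from $a^y$ in at most one cooperative segment. That segment contributes at most $L\le L(v_j-2\eta)+2L$ to $\bar B_j$. Every other segment contributes at most $L(v_j-2\eta)+o(1)$. Thus
$$\pi_j\ge\eta M-2L-7S-o(1).$$
This is positive by (1), since $2L\le\eta M/2$. ∎

We can now finish the definition of $\sigma$. In the first block, each $x_j$ is drawn uniformly. After a block with state $x_j$ and reward $\pi_j$, the auditor draws the next state $x_j'$ so that
$$E\bigl[v_j^{x_j'}\bigr]=v_j^{x_j}+(1-\delta)\delta^{-T}\pi_j. \tag{2}$$
By Lemma 3, the right-hand side lies in $[v_j^0,v_j^1]$ when $\delta$ is close to 1, so this is possible. We fix such a $\delta$ from now on.

We will see in Section 4.3 that, within a block, $j$ in effect maximizes
$$Z_j=D_j+\pi_j.$$
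Define $Y_j$, a function of the play in Phases 1–3, by using the *true* data in the formula
$$Y_j=\begin{cases}\Delta v_j^{x_j}+B_j-\bar B_j&\text{if the data are regular},\\B_j-\hat B_j-6T&\text{if they are not regular and }x_j=1,\\B_j-\hat B_j+6T&\text{if they are not regular and }x_j=0.\end{cases} \tag{3}$$
Because of the last bit of each report, the true data are clean if and only if all players other than $j$ were faithful.

**Lemma 4.**

*(a) At every global history in Phase 4, if the other players follow $\sigma$ from then on, then $\sigma_j$ maximizes $Z_j$.*

*(b) If the other players follow $\sigma$ throughout Phase 4, then $Z_j\le Y_j$, with equality if $j$ follows $\sigma_j$ in Phase 4.*

*Proof.* The reports for $c(j)$ avoid $j$, so the data do not depend on what $j$ does in Phase 4. He can affect $Z_j$ only through the terms
$$\delta^t\bigl(u_j(a^t)-u_j(\hat a^t)-4f^t\bigr)$$
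for the remaining periods $t$.

Suppose first that $j$ is the speaker in period $t$, or that period $t$ repeats, further down a path, a bit that $j$ has yet to speak. Then $a^t=\hat a^t$, whatever $j$ does. In any other remaining period, the actions of the other players in $a^t$ and $\hat a^t$ do not depend on what $j$ does from now on.

So the bits that $j$ speaks have no effect. Playing something other than 0 when he is not the speaker changes $u_j(a^t)-u_j(\hat a^t)$ by at most 4 and costs 4. This proves (a).

For (b), the data are true and $a^t=\hat a^t$ throughout Phase 4. Hence $Z_j=Y_j-4\sum_t\delta^tf^t$. ∎

In what follows, if $x_j$ has not yet been spoken at a history, we condition on the value that it will take. This is harmless, since its distribution is fixed before the block starts and $j$ cannot influence it.

**Definition 4.** A global history in Phases 1–3 is *spoiled for $j$* if, in the current block, some player other than $j$ has been unfaithful, or $x_j=1$ and $j$ has been unfaithful.

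The next proposition plays the role of the paranoid beliefs of Geffner and Halpern. It allows $j$ to disregard the spoiled histories, however likely he considers them.

**Proposition 2.** *If $h$ is spoiled for $j$ and the other players follow $\sigma$ from $h$ on, then $E[Y_j\mid h]$ is the same for all strategies of $j$.*

*Proof.* The true data will not be regular, so $Y_j$ is $B_j-\hat B_j$ plus a constant. The talk periods cancel in $B_j-\hat B_j$.

If $h$ precedes Phase 3, then $\tau_j$ will be drawn uniformly after the last main period, and will reach all players other than $j$ correctly. Therefore
$$B_j-\hat B_j=\sum_{t\text{ main}}\delta^tu_j(a^t)-M\delta^{\tau_j}u_j(a^{\tau_j}),$$
which has expectation 0 whatever $j$ does.

If $h$ is in Phase 3, then all main periods are in the past. In this case $B_j-\hat B_j$ depends only on the actions in those periods, on $\tau_j$, and on the versions of $\tau_j$ that the other players receive. Player $j$ can affect none of these. ∎

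### 4.3 Constructing a sequential equilibrium

Let $\sigma^\epsilon$ be the profile in which each player, at each local history, chooses uniformly at random with probability $\epsilon$ and otherwise follows $\sigma$. At each local history, the resulting beliefs are bounded rational functions of $\epsilon$. They therefore converge as $\epsilon\to0$ to a belief system $b$ that is consistent with $\sigma$.

**Proposition 3.** *Suppose that the players other than $j$ follow $\sigma$ from the current period on.*

*(a) At every global history at the start of a block, every strategy of $j$ gives $E[Z_j]\le\Delta E[v_j^{x_j}]$, and $\sigma_j$ gives equality.*

*(b) At every local history of $j$, the strategy $\sigma_j$ maximizes the expectation of $Z_j$ for the current block, given $b$.*

*Proof.* By Lemma 4, part (b) holds in Phase 4, and at earlier histories we may replace $Z_j$ by $Y_j$. Let $h$ be a global history in Phases 1–3. If $h$ is spoiled for $j$, then $\sigma_j$ is optimal at $h$ by Proposition 2. So suppose that it is not. The other players have then been faithful and will remain so, and Proposition 1 applies.

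Suppose that $x_j=1$. If $j$ remains faithful, as he does under $\sigma_j$, then there are no punishment segments and $Y_j=\Delta v_j^1\ge-T$. If he does not, then $Y_j\le2T-6T=-4T$. So $\sigma_j$ is optimal at $h$.

Suppose that $x_j=0$. The data will be regular whatever $j$ does, and (3) becomes
$$Y_j=\Delta v_j^0+\sum_{\text{punishment segments}}\Bigl(\sum_{t=t_0}^{t_0+L-1}\delta^tu_j(a^t)-\delta^{t_0}W_j\Bigr), \tag{4}$$
where $t_0$ is the first period of the segment. In each punishment segment, the others play $\rho^j$ afresh and $\sigma_j$ prescribes $\beta^j$. So a segment that has not yet begun contributes at most 0 in expectation, and exactly 0 under $\sigma_j$. The contributions of finished segments are sunk. Thus $\sigma_j$ is optimal at $h$, unless $h$ lies strictly inside a punishment segment.

A history at the start of a block is not spoiled, so these two cases prove (a). They also prove (b), for any beliefs, except at a local history $h_j$ strictly inside a segment in which $j$ is in mode "punish $j$". (If $j$ is in another mode, then by Proposition 1 no unspoiled history compatible with $h_j$ lies in a punishment segment.)

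At such an $h_j$, condition on the global history $g$ up to the start of the segment. If $g$ is spoiled for $j$, then so are its extensions, and $j$ is indifferent. If it is not, then by Proposition 1 we have $x_j=0$ and all players are in mode "punish $j$". No action in this segment can then be unfaithful, so (4) applies.

Given such a $g$, the other players' behavior in the segment under $\sigma^\epsilon$ is exactly the perturbation of $\rho^j$ used in Section 4.1. Hence, conditional on $g$, the belief that $b$ gives $j$ about the segment is $b^j$. By the choice of $\beta^j$, the strategy $\sigma_j$ maximizes the current segment's term in (4). It also gives each later term its maximal expectation, 0. Averaging over $g$ completes the proof. ∎

*Proof of Theorem 1.* Fix a local history of $j$ and any continuation strategy for him. Number the current block 0. Let $D^s$, $\pi^s$, $Z^s$, and $\nu^s$ be the values of $D_j$, $\pi_j$, $Z_j$, and $v_j^{x_j}$ in block $s$. All expectations are taken given $b$, with the other players following $\sigma$ from now on.

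By (2), $(1-\delta)E[\pi^s]=\delta^TE[\nu^{s+1}-\nu^s]$. Since $(1-\delta)\Delta=1-\delta^T$, it follows that
$$(1-\delta)E[D^s]=(1-\delta)E[Z^s-\Delta\nu^s]+E[\nu^s]-\delta^TE[\nu^{s+1}].$$
Multiplying by $\delta^{sT}$ and summing, we find that $j$'s payoff, counted from the start of the current block, is
$$E[\nu^0]+(1-\delta)\sum_{s\ge0}\delta^{sT}E[Z^s-\Delta\nu^s]. \tag{5}$$

Player $j$ cannot affect $E[\nu^0]$. By Proposition 3(b), $\sigma_j$ maximizes the term with $s=0$. By Proposition 3(a), every later term is at most 0, and equals 0 under $\sigma_j$. So $(\sigma,b)$ is a sequential equilibrium. At the empty history, (5) equals $E[\nu^0]=v_j$. Hence $v\in SE(\delta)$.

It remains to prove convergence. The set $V$ is compact and convex with nonempty interior. So for every $\varepsilon>0$, some finite set of interior points is $\varepsilon$-dense in $V$, and this set lies in $SE(\delta)$ for all $\delta$ close to 1.

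Conversely, $SE(\delta)\subseteq NE(\delta)\subseteq\{v\in F:v_i\ge w_i(\delta)\text{ for all }i\}$. Every limit point of Nash equilibrium payoffs as $\delta\to1$ therefore lies in $V$. As $F$ is compact, $NE(\delta)$ is eventually within distance $\varepsilon$ of $V$. ∎

## 5 Networks that are not 2-connected

In a local game, the neighbors of a deviator see the deviation and can minmax him without help, so connectivity is irrelevant to the Nash folk theorem. Laohakunakorn showed that the discounted folk theorem can nevertheless fail in sequential equilibrium. Theorem 2 says that it fails on every connected undirected network with a cut vertex.

*Proof of Theorem 2.* Choose $i$ such that $P\setminus\{i\}$ splits into nonempty sets $P_1$ and $P_2$ with no edges between them. Choose $j\in P_1$. For each $m\ne j$, choose a *donor* $d(m)\ne m$, with $d(i)\in P_2$. If $G$ is connected, then both $P_1$ and $P_2$ contain a neighbor of $i$, and we take $j$ adjacent to $i$ and each $d(m)$ adjacent to $m$.

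An action is a tuple of bits. For each $m\ne j$, the donor $d(m)$ chooses a bit $e_m$. In addition, $i$ chooses a bit $\alpha$, and $j$ chooses a bit $\gamma$. A player with no bit to choose is given an irrelevant one. The utilities are
$$u_j=1-\alpha-\gamma,\qquad u_i=e_i-4\alpha,\qquad u_m=e_m\ \text{ for }m\notin\{i,j\}.$$
Every player can guarantee 0 and can be held to 0. Taking $\alpha=0$ shows that $[0,1]^n\subseteq F$.

Let $(\sigma,b)$ be a sequential equilibrium. Let $\zeta$ be the part of $i$'s local history that records his own actions and those of his neighbors in $P_2$. Call $\zeta$ *possible* if it has positive probability under $\sigma_{P_2}$ when $i$ plays the actions recorded in it.

Under any profile, the probability of a global history is a product of three factors. One depends only on the actions of $P_1\cup\{i\}$, one only on the actions of $P_2\cup\{i\}$, and one only on $i$'s local history. So, given $i$'s local history, the histories of $P_1$ and $P_2$ are independent, and the distribution of the latter depends only on $\zeta$. By consistency, the same is true of $b$. Moreover, whenever $\zeta$ is possible, $i$'s belief about $P_2$ is the one derived from $\sigma_{P_2}$ by Bayes' rule.

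Since $u_i$ does not depend on the actions of $P_1$, player $i$ faces a discounted decision problem against $\sigma_{P_2}$ whose state is $\zeta$. What he sees of $P_1$ is irrelevant to this problem. Its value at the empty history is at least 0. Sequential rationality forces $\sigma_i$ to use only actions that attain the maximum in the Bellman equation at $\zeta$. This holds at every local history at which $\zeta$ is possible, whatever that history records about $P_1$.

Now let $j$ deviate by always choosing $\gamma=0$. The players in $P_2$ still follow $\sigma$, so $\zeta$ is always possible. Thus $i$ always takes optimal actions, and his expected payoff is still at least 0. Since $u_i\le1-4\alpha$, the expected discounted frequency of $\alpha=1$ is at most $1/4$. The deviation therefore gives $j$ at least $3/4$, and so must $\sigma_j$. ∎

## 6 Adding cheap talk

Suppose that an action is a pair consisting of a *move* and a *message* from a finite set. Each player has at least two moves, utilities depend only on moves, and observers see moves. The extra signals describe who hears which messages. This covers public announcements, private messages, and messages to subsets of neighbors.

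Theorem 1 continues to hold, with $w_i$ computed in the game with messages. Outside punishment segments, and in the talk periods of Appendix B, the players send a fixed message and ignore those that they receive. Faithfulness, departures from $a^y$, reports, and rewards are defined in terms of moves. The proof is otherwise unchanged. With private messages along the edges, the limit set has an explicit description.

**Corollary 2.** *Suppose that $G$ is 2-connected, that in each period each player can privately send a profile of moves to each of his observers, and that there are no other extra signals. Then $w_i$ is the correlated minmax value*
$$\min_{\mu}\max_{a_i}u_i(a_i,\mu),$$
*where $a_i$ ranges over moves and $\mu$ over all distributions on the others' move profiles. If the feasible payoffs that give each player at least this value form a set with nonempty interior, then $SE(\delta)$ converges to that set.*

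*Proof.* Player $i$ gets at least the correlated minmax value by playing a myopic best response in each period. Conversely, let a fixed player other than $i$ draw a profile from a minimizing $\mu$ in each period, independently. The profile is forwarded privately along a spanning tree of $G-i$ directed away from him, and is played $n$ periods later. Player $i$ learns nothing about a draw before it is played. So he is held to the correlated minmax value in all but the first $n$ periods. Now apply Theorem 1. ∎

## 7 Conclusion

We have shown that, on a 2-connected network, patient players can achieve in sequential equilibrium essentially every payoff that they can achieve in Nash equilibrium, using only their actions to communicate. Among undirected networks with at least three players, the 2-connected ones are exactly those on which the folk theorem holds for all games.

Some questions remain. Our equilibria spend time on talk even when nobody deviates, so payoffs on the boundary of $F$ are approached but need not be attained. The construction relies on indifference and on $V$ having nonempty interior, and we do not know how far either can be avoided. Finally, Theorem 2 is restricted to undirected networks. In a directed network, the players on one side of a cut vertex may be able to pass secret keys to the other side, and we do not know whether this allows the folk theorem to hold under a weaker condition.

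## A Agreement: proof of Lemma 1

We use two consequences of 2-connectivity.

First, every player $r$ observes at least two others. He observes some player $p$, and he observes another because $G-p$ is strongly connected.

Second, for distinct players $f$, $m$, and $r$, there are paths $Q$ from $f$ to $r$ and $Q'$ from $m$ to $r$ that have only $r$ in common. To see this, add a source with edges to $f$ and $m$. No single vertex other than $r$ separates the source from $r$, so Menger's theorem gives the paths. Fix such a pair for each triple.

Each player holds a *current bit*, initially his input. There is one round for each $f=1,\dots,n$. In round $f$, player $f$ speaks his current bit once. Then, for each $r\ne f$ and each $m\notin\{f,r\}$:

- the second player on $Q$ sends the bit that $f$ spoke along the rest of $Q$ (or keeps it, if he is $r$);
- $m$ sends his current bit along $Q'$.

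At the end of the round, $r$ flips his current bit if, for some $m$, both bits that he obtained differ from it. Player $f$ keeps his bit.

After round $n$, each player speaks his current bit. If all the players that $r$ observes spoke the same bit, then $r$ outputs that bit. Otherwise, he outputs his current bit.

Suppose that all players other than $j$ follow the protocol, and call them *honest*.

*If all honest players have the same bit at the start of a round, then they keep it.* For an honest $r\ne f$ and any $m$, one of the paths $Q$ and $Q'$ does not contain $j$. That path delivers the common bit, so $r$ does not flip.

*After round $j$, all honest players have the same bit.* In this round, $j$ is on no path $Q'$ and is only the first vertex of each path $Q$. So every honest $r$ obtains the one bit $\kappa$ that $j$ spoke, and the true bit of each $m$. If no honest player holds $\kappa$, then the honest players already agree. Otherwise, some honest $m$ holds $\kappa$. An honest player who holds $\kappa$ keeps it, since $Q$ delivers $\kappa$. An honest player who does not hold $\kappa$ flips, because of $m$.

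Thus the honest players end with a common bit, which is their common input if they had one. Every honest player observes at least one other honest player, so he outputs the common bit under either branch of the output rule. Player $j$ observes only honest players, so he outputs it too. ∎

## B Punishment: proof of Lemma 2

It suffices to obtain the bound $w_j+6\varepsilon$. Fix a player $c\ne j$. Let $s$ be the number of talk periods that $c$ needs to speak a bit and send it to all players other than $j$, along paths that avoid $j$. Choose $\ell$ with $s/\ell\le\varepsilon$.

By the definition of $w_j$, we can choose $\delta$ and $\sigma_{-j}$ such that $\theta:=1-\delta^\ell\le\varepsilon$ and $j$'s best-response payoff $\omega$ against $\sigma_{-j}$ in the $\delta$-discounted game is at most $w_j+\varepsilon$. This $\delta$ is used only in this proof.

The punishers alternate between *stretches* of $\ell$ periods, in which they follow $\sigma_{-j}$, and groups of $s$ talk periods. The talk periods are omitted from the histories to which $\sigma_{-j}$ is applied. In each group of talk periods, $c$ announces a *restart* with probability $\theta$, independently of everything else. After a restart, the punishers begin $\sigma_{-j}$ again from the empty history. An *epoch* consists of the stretches between consecutive restarts, counting the beginning of play as a restart. Let $\rho^j$ be the first $L$ periods of this scheme.

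Fix a strategy of $j$, extended arbitrarily beyond period $L$, and a history at the start of an epoch. As long as there is no restart, the punishers' actions in talk periods are fixed. So what $j$ sees in those periods amounts to private randomization, and his behavior in the stretches defines a strategy in the repeated game.

Let $g_t$ be the expectation of $u_j-\omega$ in period $t$ when this strategy is played against $\sigma_{-j}$. Then $|g_t|\le2$ and $\sum_t\delta^tg_t\le0$. The epoch lasts until its period $t$ with probability $\delta^{\ell\lfloor t/\ell\rfloor}$. Hence the expected sum of $u_j-\omega$ over the epoch is
$$\sum_t\delta^{\ell\lfloor t/\ell\rfloor}g_t\le2\sum_t\bigl(\delta^{\ell\lfloor t/\ell\rfloor}-\delta^t\bigr)\le2\theta\sum_t\delta^{\ell\lfloor t/\ell\rfloor}=2\ell.$$

The expected number of epochs that start in the first $L$ periods is at most $1+\theta L/\ell$. Whether an epoch is one of these is known when it starts, so together they contribute at most $2\ell+2\theta L$ in expectation. Removing the part of the last epoch that falls after the first $L$ periods changes this by at most $2\ell(1+1/\theta)$ in expectation. The talk periods contribute at most $2sL/\ell$.

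Therefore $j$'s expected average payoff over $L$ periods is at most
$$\omega+2\theta+2s/\ell+O(1/L),$$
uniformly over his strategies. For all large $L$, this is at most $w_j+6\varepsilon$. ∎
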